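\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Neutrino Oscillation in Matter of Arbitrary Density and Exact Sum Rules for $s_{13},\delta_{CP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent
PACS Indices: 11.30.Er, 11.55.Hx, 14.60.Pq

\begin{abstract}
We derive exact formulas that give $\theta_{13}$ and $\delta_{CP}$ from energy integrals of three-flavor oscillation probabilities in matter. They hold for every density profile and both mass orderings, they involve no expansion, and the profile does not appear in them. We also prove a profile-independent bound on the energy integral of the logarithms of the $\nu_e$ and $\bar\nu_e$ survival probabilities. For the normal ordering the bound is an equality, linear in $s_{13}^2$, whenever the column density is below a threshold. We find the threshold in closed form and show that it cannot be raised. It corresponds to about 1360 km of rock.
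\end{abstract}

\section{Introduction}

CP violation has been known in the quark sector since 1964\cite{ccft64}. Its study with neutrino oscillations requires $\theta_{13}\neq0$, which was established by $\bar\nu_e$ disappearance at Daya Bay\cite{db12}. The JUNO reactor project\cite{juno} is designed for sub-percent measurements of oscillation parameters, and the phase $\delta_{CP}$ is a main goal of T2K, NOvA, Hyper-Kamiokande and DUNE. In all of these the neutrinos cross rock, which changes the probabilities and can imitate CP violation\cite{msw}.

Kisslinger, Henley and Johnson\cite{khj} used the S-matrix formalism of Refs.\cite{ahlo01,jo04} to estimate how $s_{13}\equiv\sin\theta_{13}$ is obtained from $\bar\nu_e$ disappearance, and how the $\nu_\mu\to\nu_e$ CP asymmetry depends on $\delta_{CP}$. They assumed a constant density and kept the leading terms in $s_{13}$.

For constant density much more is known. There are exact probabilities\cite{exact}, accurate compact forms\cite{dmp16}, and detailed treatments of reactor experiments\cite{lwx16,knp19}. There are also exact invariants\cite{nhs}, which relate the effective parameters at one density to those in vacuum. For a general profile the exact results concern the form of the $\delta_{CP}$ dependence\cite{ykt02} and the discrete symmetries\cite{bps26}, with coefficients that depend on the profile. The probabilities themselves are found from expansions\cite{ahlo01,series} or by numerical methods\cite{bus26}, and the effect of the profile is assessed by comparing models of it\cite{shape}. In these approaches a profile must be supplied before $s_{13}$ or $\delta_{CP}$ can be extracted.

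In the present work the profile is eliminated exactly. We write $\mathcal P_{ab}=\mathcal P(\nu_a\to\nu_b)$, $\bar{\mathcal P}_{ab}=\mathcal P(\bar\nu_a\to\bar\nu_b)$, $\delta m^2_{ij}=m_i^2-m_j^2$, and
\begin{equation}
\Delta\mathcal P^{CP}_{ab}=\mathcal P_{ab}-\bar{\mathcal P}_{ab}\;.
\end{equation}
In Sec.~2 we derive a sum rule for every channel, valid for any profile and either mass ordering. In Sec.~3 we apply it to $s_{13}$. We also show that for the normal ordering, at baseline $L$,
\begin{equation}
\label{main}
-\frac1{\pi L}\int_0^\infty dE\,\ln\big(\mathcal P_{ee}\bar{\mathcal P}_{ee}\big)
=s_{12}^2c_{13}^2\,\delta m^2_{21}+s_{13}^2\,\delta m^2_{31}
\end{equation}
for every profile with column density below a sharp threshold. Such matter moves the disappearance from one energy to another, and between $\nu_e$ and $\bar\nu_e$, but leaves this total unchanged. In Sec.~4 we obtain $\delta_{CP}$.

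To our knowledge these sum rules are new. The method, which uses the analyticity of a bounded amplitude in a half-plane, is that of the Bode--Fano relations of network theory\cite{bodefano} and the trace formulas of scattering theory\cite{zf71}. Fourier analysis in $L/E$ has been applied to vacuum reactor spectra in Ref.\cite{fourier}. The closest precedent for our threshold is the minimum width condition of Lunardini and Smirnov\cite{ls00}, found for two flavors and small mixing by comparing several families of profiles.

\section{Transition Probability $\mathcal P(\nu_a\to\nu_b)$ for an Arbitrary Density Profile}

In this section we continue the S-matrix to complex values of $1/E$, evaluate it far along the imaginary axis, and relate that value to the physical probabilities.

\subsection{The S-Matrix as a Function of $1/E$}

With $z=1/(2E)$, the evolution matrix satisfies
\begin{equation}
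\label{evol}
i\frac{d}{dx}S(x;z)=\big[zM+V(x)\Pi\big]S(x;z)\;,\qquad S(0;z)=1\;.
\end{equation}
Here $M=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger$, $\Pi=|e\rangle\langle e|$, and $V=\sqrt2G_Fn_e$. The masses are distinct. The matrix $U_{aj}=\langle a|j\rangle$ has the standard form, with first two rows
\begin{align}
U_{ej}&=\big(c_{12}c_{13},\;s_{12}c_{13},\;s_{13}e^{-i\delta_{CP}}\big)\;,\nonumber\\
U_{\mu j}&=\big(-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta_{CP}},\;
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta_{CP}},\;s_{23}c_{13}\big)\;.
\label{U}
\end{align}
Throughout, ``exact'' means exact for the probabilities defined by Eq.(\ref{evol}) at all $E>0$. The profile is any piecewise continuous function with $0\le V(x)\le V_m$ on $[0,L]$, where $V_m$ need not be small. We define
\begin{equation}
\Phi=\int_0^LV(x)\,dx\;,\qquad w_j=|U_{ej}|^2\;,\qquad \beta_j=\sqrt{w_j(1-w_j)}\;,
\end{equation}
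and call $\Phi$ the column density.

The Dyson series shows that $S(z)\equiv S(L;z)$ is an entire function of $z$. The antineutrino Hamiltonian is $zM^*-V\Pi$, and complex conjugation turns its evolution equation into Eq.(\ref{evol}) with $z\to-z$. Thus, as is well known (see, e.g., Ref.\cite{knp19}), one function describes both beams:
\begin{equation}
\label{cross}
\mathcal P_{ab}(E)=|S_{ba}(z)|^2\;,\qquad\bar{\mathcal P}_{ab}(E)=|S_{ba}(-z)|^2\;.
\end{equation}

Let $l$ be the lightest and $h$ the heaviest mass state. Then $(l,h)=(1,3)$ for the normal ordering (NO) and $(3,2)$ for the inverted ordering (IO). For $k=l,h$, with $\sigma_l=1$ and $\sigma_h=-1$, define
\begin{equation}
\label{T}
N_k=\sigma_k(M-m_k^2)\;,\qquad T_k(x;z)=e^{i\sigma_kzm_k^2x}S(x;\sigma_kz)\;.
\end{equation}
The matrix $N_k$ is non-negative and annihilates $|k\rangle$. Its smallest nonzero eigenvalue is denoted by $\gamma_k$. Any state $\psi(x)=T_k(x;z)\psi(0)$ obeys
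\begin{equation}
\label{contr}
i\psi'=(zN_k+V\Pi)\psi\;,\qquad
\frac{d}{dx}\|\psi\|^2=2\,{\rm Im}z\,\langle\psi|N_k|\psi\rangle\;.
\end{equation}
Therefore $\|T_k(x;z)\|\le1$ for ${\rm Im}z\le0$, whatever the profile. We write $T_k(z)$ for $T_k(L;z)$.

\subsection{The S-Matrix on the Imaginary Axis}

Take $z=-i\kappa$ with $\kappa>0$. Let $Q=|k\rangle\langle k|$, $Q_\perp=1-Q$ and $q=V_m/(\kappa\gamma_k)$. Then $Q\Pi Q=w_kQ$ and $\|Q_\perp\Pi Q\|=\beta_k$. Let $R(x,y)$ be the evolution generated by $-i\kappa N_k+VQ_\perp\Pi Q_\perp$ on the range of $Q_\perp$. The norm calculation in Eq.(\ref{contr}) gives $\|R(x,y)\|\le e^{-\kappa\gamma_k(x-y)}$ for $x\ge y$. The two blocks of the evolution equation integrate to
\begin{align}
Q_\perp T_k(x)&=R(x,0)Q_\perp-i\int_0^xdy\,V(y)R(x,y)\,Q_\perp\Pi Q\,T_k(y)\;,\label{bl1}\\
QT_k(L)&=e^{-iw_k\Phi}Q-i\int_0^Ldx\,V(x)e^{-iw_k\int_x^LV}\,Q\Pi Q_\perp\,T_k(x)\;.\label{bl2}
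\end{align}
From Eq.(\ref{bl1}), $\|Q_\perp T_k(x)\|\le e^{-\kappa\gamma_kx}+\beta_kq$. The integral in Eq.(\ref{bl2}) then has norm at most $\beta_kq+\beta_k^2q\Phi$. Adding the blocks and writing $\kappa=1/(2E_0)$,
\begin{align}
\big\|T_k(-i\kappa)-e^{-iw_k\Phi}|k\rangle\langle k|\big\|&\le\epsilon_k\;,\label{limit}\\
\epsilon_k&\equiv e^{-\gamma_kL/2E_0}+\frac{2E_0V_m}{\gamma_k}\big(2\beta_k+\beta_k^2\Phi\big)\;.\nonumber
\end{align}
As $E_0\to0$ the error vanishes and matter leaves only the phase $w_k\Phi$. This phase is the integral of the familiar first-order level shift.

\subsection{Sum Rule for $\mathcal P(\nu_a\to\nu_b)$}

Let $f$ be analytic and bounded on ${\rm Im}z\le0$. Closing the contour around $z=-i\kappa$ gives
\begin{align}
\frac\kappa\pi\int_{-\infty}^\infty dz\,\frac{f(z)}{z^2+\kappa^2}&=f(-i\kappa)\;,\label{poisson}\\
\frac1{i\pi}\int_{-\infty}^\infty dz\,\frac{f(z)-f(0)}{z}\,\frac{\kappa^2}{z^2+\kappa^2}&=f(-i\kappa)-f(0)\;.\label{cauchy}
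\end{align}
Put $\Lambda=m_h^2-m_l^2$ and $\Delta=\Lambda/(2E)$, and consider
\begin{equation}
G(z)=\langle b|T_l(z)|a\rangle\,\langle b|T_h(-z^*)|a\rangle^*\;.
\end{equation}
This function is entire. It satisfies $|G|\le1$ on ${\rm Im}z\le0$, since $-z^*$ lies in the same half-plane as $z$. For real $z$, Eq.(\ref{T}) gives
\begin{equation}
\label{Greal}
G(z)=|S_{ba}(z)|^2e^{-iz\Lambda L}\;.
\end{equation}
In particular $G(0)=\delta_{ab}$, because $S(0)=e^{-i\Phi\Pi}$ is diagonal in flavor. On the imaginary axis Eq.(\ref{limit}) applies to both factors, so
\begin{equation}
\label{C}
|G(-i\kappa)-C_{ab}|\le\epsilon_l+\epsilon_h\;,\qquad
C_{ab}\equiv U_{bl}U^*_{al}U^*_{bh}U_{ah}\,e^{-i\varphi}\;,
\end{equation}
where $\varphi=(w_l-w_h)\Phi$.

Now use Eq.(\ref{cauchy}) with $f(z)=G(z)-\delta_{ab}e^{-iz\Lambda L}$, for which $f(0)=0$. By Eqs.(\ref{cross},\ref{Greal}) its left side is the absolutely convergent integral
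\begin{equation}
\label{I}
I_{ab}(E_0)=\frac1{i\pi}\int_0^\infty\frac{E\,dE}{E^2+E_0^2}
\Big[(\mathcal P_{ab}-\delta_{ab})e^{-i\Delta L}-(\bar{\mathcal P}_{ab}-\delta_{ab})e^{i\Delta L}\Big]\;.
\end{equation}
This gives our first result. \emph{For every profile, every channel, both orderings and every $E_0>0$,}
\begin{equation}
\label{rule1}
|I_{ab}(E_0)-C_{ab}|\le\epsilon_l+\epsilon_h+\delta_{ab}e^{-\Lambda L/2E_0}\;,
\end{equation}
\emph{and therefore}
\begin{equation}
\label{rule1lim}
I_{ab}\equiv\lim_{E_0\to0}I_{ab}(E_0)=U_{bl}U^*_{al}U^*_{bh}U_{ah}\,e^{-i\varphi}\;.
\end{equation}
The matrix $U$ here is the vacuum mixing matrix. Matter enters only through $\varphi$, which is the same in all channels. It therefore drops out of the moduli and the ratios of the $I_{ab}$.

\subsection{One Beam in a Finite Energy Range}

The same numbers are fixed by the probability on any real interval $X=[z_1,z_2]$. We use the Carleman--Goluzin--Krylov construction\cite{aiz93}. In the lower half-plane let
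\begin{equation}
\Omega(z)=\frac i\pi\,{\rm Log}\frac{z-z_2}{z-z_1}\;,\qquad\omega={\rm Re}\,\Omega(-i\kappa)>0\;.
\end{equation}
The real part of $\Omega$ lies between 0 and 1. Its boundary value is 1 inside $X$ and 0 outside. The Poisson formula, Eq.(\ref{poisson}), holds for the boundary values of any bounded analytic function\cite{garnett}, and so applies to $Ge^{n\Omega}$ for $n>0$. The part of the integral outside $X$ has modulus at most 1. Dividing by $e^{n\Omega(-i\kappa)}$ and using Eq.(\ref{C}),
\begin{equation}
\label{window}
\left|\frac\kappa\pi\int_X\frac{dz}{z^2+\kappa^2}\,|S_{ba}(z)|^2\,e^{-iz\Lambda L+n[\Omega(z)-\Omega(-i\kappa)]}-C_{ab}\right|
\le e^{-n\omega}+\epsilon_l+\epsilon_h\;.
\end{equation}
The right side vanishes as $n\to\infty$ and then $\kappa\to\infty$. If $X$ is on the negative axis only antineutrinos are used. Errors in the probability can be amplified by up to $e^{n(1-\omega)}$, so Eq.(\ref{window}) shows what exact data determine but is not suited to noisy data.

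\section{$\bar\nu_e$ Disappearance and the Parameter $s_{13}$}

In this section we obtain two exact expressions for $s_{13}$. The first follows from Eq.(\ref{rule1lim}), which gives $|I_{ee}|=w_lw_h$. For every profile,
\begin{equation}
\label{s13a}
\sin^22\theta_{13}=\frac{4|I_{ee}|}{c_{12}^2}\quad{\rm(NO)}\;,\qquad
\sin^22\theta_{13}=\frac{4|I_{ee}|}{s_{12}^2}\quad{\rm(IO)}\;.
\end{equation}
By Eq.(\ref{window}), $I_{ee}$ is determined by $\bar\nu_e$ disappearance alone. The second expression uses
\begin{equation}
W_a=-\frac1{\pi L}\int_0^\infty dE\,\ln\big(\mathcal P_{aa}\bar{\mathcal P}_{aa}\big)\;,
\end{equation}
which has an integrand of one sign and needs no oscillating kernel. We keep the flavor $a$ general, for use in Sec.~4.

\subsection{A Bound for All Profiles}

Let $F(z)=\langle a|T_k(z)|a\rangle$, with $k=l$ or $h$. It is entire, and $|F|\le1$ for ${\rm Im}z\le0$. Since $|dz|/z^2=2\,dE$,
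\begin{equation}
LW_a=-\frac1\pi\int_{-\infty}^\infty\frac{dz}{z^2}\,\ln|F(z)|\;.
\end{equation}
At $z=0$ the evolution is diagonal in flavor, so the first two terms of the Dyson series in $z$ are
\begin{equation}
\label{small}
F(z)=e^{-i\delta_{ae}\Phi}\big[1-izL\langle a|N_k|a\rangle+O(z^2)\big]\;.
\end{equation}
The coefficient of $z$ in the bracket does not contain $V$.

A bounded analytic function in the lower half-plane that is not identically zero satisfies Jensen's inequality (Ref.\cite{garnett}, Chap.~II, Sec.~4),
\begin{equation}
\label{jensen}
\ln|F(-i\kappa)|\le\frac\kappa\pi\int_{-\infty}^\infty dz\,\frac{\ln|F(z)|}{z^2+\kappa^2}\;.
\end{equation}
Divide by $-\kappa L$ and let $\kappa\to0$. The left side tends to $\langle a|N_k|a\rangle$ by Eq.(\ref{small}). The right side tends to $W_a$ by monotone convergence. Hence, \emph{for every profile and for $k=l,h$,}
\begin{equation}
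\label{bound}
W_a\le\sum_j|U_{aj}|^2\,|m_j^2-m_k^2|\;.
\end{equation}
In terms of $\delta m^2_{ee}=\delta m^2_{31}-s_{12}^2\delta m^2_{21}$\cite{npz05}, taking $k=1$ for NO and $k=2$ for IO,
\begin{align}
W_e&\le s_{12}^2\,\delta m^2_{21}+s_{13}^2\,\delta m^2_{ee}&&{\rm(NO)}\;,\nonumber\\
W_e&\le c_{12}^2\,\delta m^2_{21}+s_{13}^2\,|\delta m^2_{ee}|&&{\rm(IO)}\;.
\end{align}
Every part of the integral $W_e$ is non-negative, so the bounds also apply to $\bar\nu_e$ data alone in any energy range.

Suppose that $F(z_*)=0$ with ${\rm Im}z_*<0$. Then $F(z)(z-z_*^*)/(z-z_*)$ is also bounded and analytic in the lower half-plane, with the same modulus on the real axis. Applying Eq.(\ref{jensen}) to it gives
\begin{equation}
\label{deficit}
W_a\le\langle a|N_k|a\rangle-\frac{2|{\rm Im}z_*|}{L|z_*|^2}\;.
\end{equation}
Equality in Eq.(\ref{bound}) therefore requires that there be no such zero.

\subsection{Equality Below a Threshold Column Density}

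Assume that $|U_{ak}|^2=\cos^2\theta$ with $0<\theta<\pi/4$, and that
\begin{equation}
\label{thresh}
\Phi<\Phi_*\equiv\frac{\pi/2-2\theta}{\beta_k}=\frac{\arcsin(2|U_{ak}|^2-1)}{\sqrt{w_k(1-w_k)}}\;.
\end{equation}
For ${\rm Im}z\le0$ let $\psi(x)=T_k(x;z)|a\rangle$, which is never zero. Put $\psi_k=\langle k|\psi\rangle$ and define $\alpha(x)\in[0,\pi/2]$ by $\cos\alpha=|\psi_k|/\|\psi\|$, so that $\alpha(0)=\theta$. Since $N_k|k\rangle=0$, we have $i\psi_k'=V\langle k|e\rangle\langle e|\psi\rangle$. It follows that
\begin{equation}
\frac{d}{dx}|\psi_k|^2=2V\,{\rm Im}\big[\psi_k^*\langle k|e\rangle\langle e|Q_\perp\psi\rangle\big]
\ge-2V\beta_k\|\psi\|^2\cos\alpha\sin\alpha\;.
\end{equation}
By Eq.(\ref{contr}) $\|\psi\|$ does not increase, so $(\cos^2\alpha)'\ge-2V\beta_k\cos\alpha\sin\alpha$. Thus $\alpha'\le\beta_kV$ wherever $0<\alpha<\pi/2$. Integrating from the last point at which $\alpha=\theta$ shows that, for all $x$,
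\begin{equation}
\label{angle}
\alpha(x)\le\alpha_m\equiv\theta+\beta_k\Phi<\pi/2-\theta\;.
\end{equation}

Now write
\begin{equation}
F=\langle a|k\rangle\,\psi_k(L)\,(1+\xi)\;,\qquad
\xi=\frac{\langle a|Q_\perp\psi(L)\rangle}{\langle a|k\rangle\psi_k(L)}\;.
\end{equation}
Eq.(\ref{angle}) gives $|\xi|\le\tan\theta\tan\alpha_m<1$ and $|\psi_k'/\psi_k|\le V/\cos\alpha_m$. So $F$ has no zero on ${\rm Im}z\le0$, and
\begin{equation}
\ln F(z)=\ln|U_{ak}|^2+\int_0^Ldx\,\frac{\psi_k'}{\psi_k}+{\rm Log}(1+\xi)
\end{equation}
is analytic and bounded there. The real part of Eq.(\ref{poisson}) with $f=\ln F$ is Eq.(\ref{jensen}) with equality. The limit $\kappa\to0$ then gives equality in Eq.(\ref{bound}).

Eq.(\ref{cauchy}) gives a second relation, for which we need the change of the phase of $F$ along the imaginary axis. Replace $V$ by $tV$. By Eqs.(\ref{limit},\ref{angle}), $F(-i\kappa)$ is continuous and nonzero on the closed rectangle $0\le\kappa\le\infty$, $0\le t\le1$. It is positive at $t=0$, so it has a continuous phase that vanishes on that edge. This phase is $-\delta_{ae}t\Phi$ at $\kappa=0$ and $-w_kt\Phi$ at $\kappa=\infty$. At $t=1$ the change is therefore $(\delta_{ae}-w_k)\Phi$, with no added multiple of $2\pi$. We insert this in the imaginary part of Eq.(\ref{cauchy}) with $f=\ln F$, and use Eq.(\ref{cross}).

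Together these give our second result. \emph{If $1/2<|U_{ak}|^2<1$ for $k=l$ or $h$, then for every profile with $\Phi<\Phi_*$,}
\begin{align}
W_a&=\sum_j|U_{aj}|^2\,|m_j^2-m_k^2|\;,\label{rule2}\\
\lim_{E_0\to0}\int_0^\infty\frac{E\,dE}{E^2+E_0^2}\,\ln\frac{\bar{\mathcal P}_{aa}}{\mathcal P_{aa}}
&=2\pi\sigma_k(\delta_{ae}-w_k)\,\Phi\;.\label{rule3}
\end{align}
For real $z$ we have $\|\psi\|=1$, and Eq.(\ref{angle}) also shows that at every energy
\begin{equation}
\label{floor}
\mathcal P_{aa},\;\bar{\mathcal P}_{aa}\ge\cos^2(2\theta+\beta_k\Phi)\;.
\end{equation}

Since $w_1\simeq0.68$, the result applies to $a=e$, $k=1$ for NO. Eq.(\ref{rule2}) is then Eq.(\ref{main}), or
\begin{equation}
\label{s13b}
s_{13}^2=\frac{W_e-s_{12}^2\,\delta m^2_{21}}{\delta m^2_{ee}}\;.
\end{equation}
The right side of Eq.(\ref{rule3}) becomes $2\pi(1-w_1)\Phi$. Thus the product of the two survival probabilities measures $s_{13}$, and their ratio measures the column density.

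\subsection{The Threshold Cannot Be Raised}

Take NO, $a=e$, $k=1$, and $w_2,w_3>0$. Let $\lambda_j=m_j^2-m_1^2$, and assume the generic case that $\lambda_2/\lambda_3$ is irrational. We construct profiles with $\Phi$ arbitrarily little above $\Phi_*$ for which Eq.(\ref{main}) fails. The mechanism is parametric resonance\cite{param}. The scaling $V(x)\to sV(sx)$, $L\to L/s$, $z\to sz$ leaves $\Phi$ and $F$ unchanged, so the length may be chosen freely during the construction.

Choose the phases of the mass states so that $\langle j|e\rangle=\sqrt{w_j}$. Write $|e\rangle=\cos\theta|1\rangle+\sin\theta|v\rangle$, and fix a real $z_0>0$. Two operations can be approximated as closely as desired at $z=z_0$. A thin layer with column density $\eta$ gives $e^{-i\eta\Pi}$. A vacuum layer of length $t$ gives ${\rm diag}(1,e^{-iz_0\lambda_2t},e^{-iz_0\lambda_3t})$, and by Kronecker's theorem the two phases approach any prescribed pair along a sequence $t\to\infty$.

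Both $e^{-i\eta\Pi}$ and a common phase on states 2 and 3 preserve the plane spanned by $|1\rangle$ and $|v\rangle$. Use the phase to bring a state in this plane to the form $\cos\alpha|1\rangle-i\sin\alpha|v\rangle$, up to an overall factor, and then apply $e^{-i\eta\Pi}$. The component along $|1\rangle$ becomes
\begin{equation}
\cos\alpha-\eta\beta_1\sin\alpha-i\eta w_1\cos\alpha+O(\eta^2)\;.
\end{equation}
Thus $\alpha$ increases by $\beta_1\eta+O(\eta^2)$, uniformly on closed subintervals of $(0,\pi/2)$. Starting from $|e\rangle$, $n$ steps with $\eta=\Phi/n$ give $\alpha=\theta+\beta_1\Phi+O(1/n)$.

Take $\Phi$ slightly above $\Phi_*$ and $n$ large, so that $\alpha$ is slightly above $\pi/2-\theta$. The numbers $A_j=\sqrt{w_j}\,|\psi_j|$ are
\begin{equation}
A_1=\cos\theta\cos\alpha\;,\qquad A_{2,3}=w_{2,3}\,\frac{\sin\alpha}{\sin\theta}\;.
\end{equation}
Since $A_2+A_3-A_1=-\cos(\theta+\alpha)$ is small and positive, they satisfy the strict triangle inequalities $|A_2-A_3|<A_1<A_2+A_3$. By continuity these also hold for an actual profile made of finitely many layers.

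Append one more vacuum layer, of length $t$. The amplitude is then
\begin{equation}
F_t(z)=\sum_ja_j(z)e^{-iz\lambda_jt}\;,\qquad|a_j(z_0)|=A_j\;,
\end{equation}
with $a_j$ entire and independent of $t$. For small $y>0$ the lengths $A_je^{-\lambda_jy}$ still form a triangle. Hence there are phase factors $u_j$, with $u_1=1$, such that $\sum_ja_j(z_0)u_je^{-\lambda_jy}=0$. Choose $t\to\infty$ with $e^{-iz_0\lambda_jt}\to u_j$. Then
\begin{equation}
F_t(z_0+\zeta/t)\to\sum_ja_j(z_0)u_je^{-i\lambda_j\zeta}
\end{equation}
uniformly for bounded $\zeta$. The limit vanishes at $\zeta=-iy$ and is not identically zero. By Hurwitz's theorem, $F_t$ has a zero with ${\rm Im}z<0$ for large $t$ in the sequence. Eq.(\ref{deficit}) then shows that the left side of Eq.(\ref{main}) is strictly smaller than the right side.

This is our third result: \emph{the constant $\Phi_*$ in the condition for Eq.(\ref{main}) cannot be replaced by a larger one.} With $y=0$ the same construction makes $\mathcal P_{ee}$ arbitrarily small. In view of Eq.(\ref{floor}), $\Phi_*$ is also the exact threshold for approaching total $\nu_e$ conversion. For small $\theta$ it reduces to $\pi/(2\theta)$, twice the width found in Ref.\cite{ls00} for half conversion.

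\subsection{Values for Experimental Facilities}

As representative values we use $s_{12}^2=0.307$, $s_{13}^2=0.022$, $\delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ and $\delta m^2_{31}=2.5\times10^{-3}$ eV$^2$. Then $w_1=0.678$ and
\begin{equation}
\Phi_*=0.363/0.467\simeq0.78\;.
\end{equation}
A density of 3 gm/cc gives $V_m=1.13\times10^{-13}$ eV, or $1/V_m=1746$ km, so $\Phi_*$ corresponds to about 1360 km of such rock. For densities up to this value, $\Phi$ is at most $V_mL$:
\begin{center}
\begin{tabular}{lcccccc}
\hline
 & Daya Bay & JUNO & T2K & MINOS & NOvA & DUNE\\
\hline
$L$ (km) & 1.9 & 52.5 & 295 & 735 & 810 & 1285\\
$V_mL$ & 0.0011 & 0.030 & 0.17 & 0.42 & 0.46 & 0.74\\
\hline
\end{tabular}
\end{center}
All of these baselines are below the threshold, DUNE by a small margin.

The ends of the integral $W_a$ are controlled without knowledge of the profile. Let $g^2=\sum_{b\ne a}|M_{ba}|^2$. The potential does not change flavor, so the norm of the part of the state orthogonal to $|a\rangle$ grows at a rate of at most $g/(2E)$. Hence $1-\mathcal P\le(gL/2E)^2$ for both beams. We use $-\ln\mathcal P\le(1-\mathcal P)/\mathcal P$ above an energy $E_2$, and Eq.(\ref{floor}) below an energy $E_1$. For $\Phi<\Phi_*$ and $r=gL/(2E_2)<1$, the part of $W_a$ outside $[E_1,E_2]$ is then at most
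\begin{equation}
\frac{4E_1}{\pi L}\,\big|\ln\cos(2\theta+\beta_k\Phi)\big|+\frac{2E_2}{\pi L}\,\frac{r^2}{1-r^2}\;.
\end{equation}

Ref.\cite{khj} found that at $E=4$ MeV its S-matrix formula and the two-flavor vacuum formula give deficits differing by 4\% at 1.9 km and by 47\% at 10 km. We can bound the share of matter in such differences. Up to an overall phase, the antineutrino potential is $V(1-\Pi)$. Let $D_m$ be the largest vacuum value of $1-\bar{\mathcal P}_{ee}$ along the path. The vector $(1-\Pi)\psi_{vac}(x)$ has norm at most $\sqrt{D_m}$, so the integral form of the evolution equation gives $\|\psi(L)-\psi_{vac}(L)\|\le\Phi\sqrt{D_m}$. Therefore
\begin{equation}
|\bar{\mathcal P}_{ee}-\bar{\mathcal P}^{vac}_{ee}|\le D_m\Phi(2+\Phi)\;.
\end{equation}
At these baselines $D_m\le\sin^22\theta_{13}+D_{12}$, where $D_{12}=c_{13}^4\sin^22\theta_{12}\sin^2(\delta m^2_{21}L/4E)$. For any profile with density up to 3 gm/cc, the matter effect is below $2\times10^{-4}$ at 1.9 km and below $1.6\times10^{-3}$ at 10 km. The vacuum term $D_{12}$, which the two-flavor formula omits, is $1.7\times10^{-3}$ and $0.045$. The corrections found in Ref.\cite{khj} are thus almost entirely independent of matter.

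\section{CP Violation $\Delta\mathcal P^{CP}_{\mu e}$ and the Parameter $\delta_{CP}$}

In this section we apply the sum rules to muon neutrino beams. Let $J_r=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2$, so that $J_r\sin\delta_{CP}$ is the Jarlskog invariant\cite{jar85}. From Eqs.(\ref{U},\ref{rule1lim}),
\begin{equation}
\label{Imue}
I_{\mu e}=e^{-i\varphi}\big[\mp J_re^{\pm i\delta_{CP}}-s_{23}^2w_lw_h\big]\;,
\end{equation}
with the upper signs for NO and the lower signs for IO. In both cases $J_r\sin\delta_{CP}=-{\rm Im}(e^{i\varphi}I_{\mu e})$. Inserting Eq.(\ref{I}), we find for every profile
\begin{align}
J_r\sin\delta_{CP}=\lim_{E_0\to0}\frac1\pi\int_0^\infty\frac{E\,dE}{E^2+E_0^2}
\Big[&\Delta\mathcal P^{CP}_{\mu e}\cos\varphi\,\cos(\Delta L)\nonumber\\
&+(\mathcal P_{\mu e}+\bar{\mathcal P}_{\mu e})\sin\varphi\,\sin(\Delta L)\Big]\;.
\label{J}
\end{align}
The asymmetry produced by matter cancels in this combination to all orders, for asymmetric as well as symmetric profiles. At finite $E_0$ the error is at most $\epsilon_l+\epsilon_h$. For DUNE, with the values of Sec.~3.4 and $E_0\le1$ MeV, this is below $3.4\times10^{-3}\,(E_0/{\rm MeV})$, compared with $J_r\simeq0.033$.

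Eq.(\ref{J}) still contains the column density through $\varphi$. Dividing Eq.(\ref{Imue}) by $I_{ee}=w_lw_he^{-i\varphi}$ removes it:
\begin{align}
e^{i\delta_{CP}}&=-\frac{s_{13}\cot\theta_{12}}{s_{23}c_{23}}\left(\frac{I_{\mu e}}{I_{ee}}+s_{23}^2\right)&&{\rm(NO)}\;,\nonumber\\
e^{-i\delta_{CP}}&=\frac{s_{13}\tan\theta_{12}}{s_{23}c_{23}}\left(\frac{I_{\mu e}}{I_{ee}}+s_{23}^2\right)&&{\rm(IO)}\;.
\label{delta}
\end{align}
No electron neutrino beam is needed here or in Eq.(\ref{s13a}). For $U_{\mu l}U_{\mu h}\ne0$, Eq.(\ref{rule1lim}) gives
\begin{equation}
I_{ee}=|I_{\mu e}|^2/I_{\mu\mu}^*\;.
\end{equation}
Given the ordering, $\Lambda$, $\theta_{12}$ and $\theta_{23}$, the appearance and survival probabilities of muon beams at one baseline therefore determine $\sin^22\theta_{13}$ and $\delta_{CP}$ with no information about the matter. Both $\sin\delta_{CP}$ and $\cos\delta_{CP}$ are obtained.

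The logarithmic rules also apply to muon beams if $s_{23}^2c_{13}^2>1/2$. They then hold for both orderings, since $\nu_3$ is always the heaviest or the lightest state. Eq.(\ref{rule3}) with $a=\mu$, $k=3$ reads
\begin{equation}
\lim_{E_0\to0}\int_0^\infty\frac{E\,dE}{E^2+E_0^2}\,\ln\frac{\bar{\mathcal P}_{\mu\mu}}{\mathcal P_{\mu\mu}}=\pm2\pi s_{13}^2\,\Phi\;,
\end{equation}
with the upper sign for NO. The right side does not depend on $\delta_{CP}$ or $\theta_{12}$. For $s_{23}^2=0.56$ the condition (\ref{thresh}) is $\Phi<0.65$, which includes T2K and NOvA.

Two elementary cases check the signs and normalizations. In vacuum $\varphi=0$ and
\begin{equation}
\Delta\mathcal P^{CP}_{\mu e}=-4J_r\sin\delta_{CP}\big[\sin(zL\delta m^2_{21})+\sin(zL\delta m^2_{32})-\sin(zL\delta m^2_{31})\big]\;.
\end{equation}
The integral $\int_0^\infty\sin(pz)\cos(\Lambda Lz)\,dz/z$ is zero for $|p|<\Lambda L$ and $\pi/4$ for $p=\Lambda L$, which reproduces Eq.(\ref{J}). Next take NO, constant $V$ and $s_{12}=0$. At lowest order in $s_{13}$, with $y=\Lambda z$,
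\begin{equation}
1-|S_{ee}|^2=4s_{13}^2\,\frac{y^2}{(y-V)^2}\,\sin^2\frac{(y-V)L}{2}\;.
\end{equation}
Integration over $y$ gives $I_{ee}=s_{13}^2e^{-iVL}$, $W_e=s_{13}^2\Lambda$, and $2\pi s_{13}^2VL$ for the left side of Eq.(\ref{rule3}). All three agree with the general results.

\section{Conclusions}

We have expressed $\theta_{13}$ and $\delta_{CP}$ exactly in terms of three-flavor oscillation probabilities in matter, Eqs.(\ref{s13a}) and (\ref{delta}). The expressions hold for every density profile and both mass orderings. They replace the constant-density, leading-order estimates of Ref.\cite{khj}. Unlike the exact constant-density solutions and the numerical methods for varying density, they do not require the density to be known.

The integrated logarithmic disappearance obeys the bound (\ref{bound}) for every profile. For the normal ordering $W_e$ equals its vacuum value whenever $\Phi<\Phi_*\simeq0.78$, which gives $s_{13}^2$ through Eq.(\ref{s13b}), and this threshold is sharp. For the inverted ordering we have proved only the inequality for $W_e$, because the dominant component of $\nu_e$ is then neither the lightest nor the heaviest state.

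The sum rules are statements about probabilities, and we have not studied their use with detector data. The logarithmic rules need neutrinos and antineutrinos over a wider energy range than any one facility now covers. The integrals $I_{ab}$ also need an accurate $\Lambda$ and resolution of the fast oscillations at low energy. The rules can be used at once as exact tests of any approximate formula or numerical program for varying density. They also show that, with the other oscillation parameters fixed, no density profile can reproduce a change of $\sin^22\theta_{13}$ or $\delta_{CP}$ exactly in the $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ spectra together.

\end{document}
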